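# A short proof of Urzúa's theorem on the surfaces defined by a projective curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Urzúa attached to a curve $A\subset\mathbb P^n$ surfaces of general type that have the fundamental group of the normalization of $A$. Their Chern slopes lie in $(2,3)$ and approach a logarithmic slope $\lambda(A)$. We prove this without Dedekind sums, counts of partitions, moduli spaces, or any form of the Miyaoka–Yau inequality. We also improve $\lambda(A)<3$ to $\lambda(A)\le 3-\frac1{n+1}$.

## 1. Introduction

We work over $\mathbb C$, except in §6. Let $A\subset\mathbb P^n$ be an irreducible curve not contained in $\prod_i x_i\prod_{i<j}(x_j-x_i)=0$, and let $C$ be its normalization. Urzúa [U2] attaches to $A$ two log Chern numbers $\bar c_1^2$ and $\bar c_2$, whose definition is recalled in §2.

**Theorem.** *The integers $\bar c_1^2,\bar c_2$ are positive, and $\lambda(A)=\bar c_1^2/\bar c_2$ satisfies*
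$$2<\lambda(A)\le 3-\frac1{n+1}.$$
*For every sufficiently large prime $p$ there is a smooth projective surface $X$ of general type with*
$$\frac{c_1^2(X)}{c_2(X)}=\lambda(A)+O(p^{-1/2}),\qquad 2<\frac{c_1^2(X)}{c_2(X)}<3 .$$
*It has a fibration $\pi:X\to C$ with connected fibres that induces $\pi_1(X)\cong\pi_1(C)$. Hence $\operatorname{Alb}(X)\cong\operatorname{Jac}(C)$, and $\pi$ is the Albanese fibration.*

**Previous work.** With $\lambda(A)<3$ as the upper bound, this is the main theorem of [U2]. The proof there has three main steps.

- Kapranov's model of $\overline M_{0,n+3}$ turns $A$ into an arrangement of curves on a ruled surface.
- The Chern numbers of cyclic covers branched along the arrangement are expressed through Dedekind sums and continued fractions [U1]. These are controlled by Girstmair's estimates [Gi] and by an asymptotic count of weighted partitions of $p$, carried out for five types of nodes.
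- The upper bound comes from Sakai's logarithmic Miyaoka–Yau inequality. Its strictness comes from theorems of Kobayashi and Mok on ball quotients.

I know of no simpler proof in the literature. The later treatments of these covers in [U3] and [TN] still use Girstmair's estimates and partitions. The density theorem of Roulleau and Urzúa [RU] uses the same Dedekind sum formulas, for special arrangements.

**What is new.** We keep Urzúa's construction, a cyclic cover branched along his arrangement, and simplify its analysis.

1. The arrangement is written down directly from the coordinates of $A$.
2. The error at a node is bounded by two telescoping sums, in terms of the shortest vector of a plane lattice (Lemma 3). Good branching multiplicities then exist because fewer than $p$ hyperplanes cannot cover a vector space over $\mathbb F_p$ (Lemma 2). This replaces all the number theory and gives an error of the same order.
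3. The upper bound follows from the action of the braid group on the line. The bound $3-\frac1{n+1}$ appears to be new. (When $A$ is a line, [U2] has the bound $8/3$.)

Beyond basic surface theory and topology, we use two classical constructions, both stated below: the Hirzebruch–Jung resolution and the Nielsen–Thurston action. No result of [U1] or [U2] is used.

## 2. The arrangement

Let $g$ be the genus of $C$, let $L$ be the pullback of $\mathcal O(1)$ to $C$, and put $e=\deg L>0$ and $d=n+2$. Let $s_1,\dots,s_{d-1}\in H^0(C,L)$ be the homogeneous coordinates, and put $s_d=0$. These $d$ sections are distinct, and at no point are they all equal.

Let $T\subset C$ be the finite set of points where two of them agree. Put
$$\delta=|T|,\qquad \mu=2g-2+\delta .$$
Some ratio $s_i/s_j$ with $i,j<d$ is nonconstant. It takes the values $0,1,\infty$, and it does so at points of $T$. Thus $\delta\ge3$ and $\mu>0$.

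Let $Z\to C$ be the ruled surface obtained by adding a section at infinity $S_\infty$ to the total space of $L$. Let $S_i\subset Z$ be the graph of $s_i$. Then $S_i\cdot S_j=e$, and $S_i-S_\infty$ is linearly equivalent to the pullback of $L$.

Blow up a point lying on at least two of the $S_i$, and repeat with their strict transforms. Let $t_P$ be the number of sections through a centre $P$, so that $2\le t_P\le d-1$. Blowing up $P$ lowers $\sum_{i\ne j}S_i\cdot S_j$ by $t_P(t_P-1)$. So the process ends with a surface $\sigma:Y\to Z$ on which the sections are disjoint, and
$$\sum_P t_P(t_P-1)=d(d-1)e. \tag{1}$$
Each centre lies on a section, so it is a smooth point of its fibre. Therefore every fibre $F_c$ of $\rho:Y\to C$ is a reduced tree of smooth rational curves. We write $F$ for the numerical class of a fibre.

Let $D\subset Y$ be the sum of the $d+1$ sections and the fibres $F_c$ with $c\in T$. It has simple normal crossings, and each of its components contains a node of $D$. The log Chern numbers of $A$ are the Chern numbers of $\Omega^1_Y(\log D)$:
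$$\bar c_1^2=(K_Y+D)^2,\qquad \bar c_2=c_2(Y)-\chi(D).$$
Here $\chi(D)=\sum_i(2-2g(D_i))-\#\{\text{nodes}\}$, where the $D_i$ are the components of $D$.

These are Urzúa's numbers. In his coordinates Kapranov's map is
$$(\mathbb P^1;z_1,\dots,z_d,\infty)\mapsto[z_1-z_d:\dots:z_{d-1}-z_d].$$
So his arrangement, translated to make $z_d=0$, is $\{S_1,\dots,S_d\}$. The pair $(Y,D)$ is his resolution of the "extended arrangement" [U2, §6].

Suppose there are $\nu$ centres. Then $c_2(Y)=4-4g+\nu$. The divisor $D$ has $d+1$ components of genus $g$, another $\delta+\nu$ rational components, and $(d+1)\delta+\nu$ nodes. Hence
$$\bar c_2=(d-1)\mu>0. \tag{2}$$

On $Z$ we have $K_Z\equiv-S_d-S_\infty+(2g-2)F$. Adding the $d+1$ sections and the $\delta$ fibres gives $(d-1)S_d+\mu F$, whose square is $(d-1)^2e+2(d-1)\mu$. A centre $P$ has multiplicity $t_P+1$ on the reduced boundary, so blowing it up lowers this square by $(t_P-1)^2$. Using (1), we get
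$$\bar c_1^2-2\bar c_2=\sum_P(t_P-1)-(d-1)e=\sum_P(t_P-1)\Bigl(1-\frac{t_P}d\Bigr)>0. \tag{3}$$
Thus $\lambda(A)>2$.

## 3. The covers

### Choosing the multiplicities

Let $V$ be the group generated by the divisors
$$F_c-F_{c'},\qquad \sigma^*(S_i-S_\infty)-eF_{c'}\qquad(c,c'\in T,\ 1\le i\le d).$$
Every $W\in V$ is supported on $D$ and is linearly equivalent to the pullback of a divisor of degree zero on $C$. For a node $Q$ of $D$, let $w_Q(W)\in\mathbb Z^2$ be the pair of coefficients of $W$ along the two components through $Q$.

**Lemma 1.** *Each map $w_Q:V\to\mathbb Z^2$ is surjective.*

*Proof.* Say $Q\in F_c$. Choose $c'\in T\setminus\{c\}$, and put $W_0=F_c-F_{c'}$ and $W_i=\sigma^*(S_i-S_\infty)-eF_{c'}$.

If $Q$ joins a component of $F_c$ to a section, then $w_Q(W_0)=(1,0)$, and $w_Q(W_i)=(*,\pm1)$ for a suitable $i$.

Otherwise $Q$ joins two components $B,B'$ of $F_c$, where $B'$ arose by blowing up a point $P\in B$. Take a section $S_i$ through $P$. Near $P$, its total transform was its strict transform plus $kB$ for some $k$. So $w_Q(W_0)=(1,1)$ and $w_Q(W_i)=(k,k+1)$.

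In both cases we have found a basis of $\mathbb Z^2$. ∎

Let $N$ be the number of nodes of $D$, let $p\ge4N$ be a prime, and put $m=\lfloor\sqrt{p/N}\rfloor\ge2$. For $v=(v',v'')\in\mathbb Z^2$ write $|v|=|v'|+|v''|$.

**Lemma 2.** *There is $W\in V$ such that, for every node $Q$, all nonzero vectors of the lattice*
$$\Lambda_Q=\{v\in\mathbb Z^2: v\cdot w_Q(W)\equiv0 \bmod p\}$$
*satisfy $|v|\ge m$.*

*Proof.* Up to sign there are $m(m-1)$ vectors $v$ with $0<|v|<m$, and none is zero modulo $p$. For each such $v$ and each $Q$, the condition $v\cdot w_Q(W)\equiv0$ defines a hyperplane in $V/pV$, by Lemma 1. Each hyperplane contains a fraction $1/p$ of this finite space. There are at most $Nm(m-1)<p$ of them, so some $W$ avoids them all. ∎

Having no short vector is the lattice counterpart of avoiding Girstmair's Farey neighbourhoods.

Fix such a $W$. Neither $(1,0)$ nor $(0,1)$ lies in any $\Lambda_Q$, so every component of $D$ has coefficient prime to $p$ in $W$. Since $\operatorname{Pic}^0(C)$ is divisible, there are a divisor $\mathfrak b$ on $C$ and a rational function $h$ on $Y$ with
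$$\operatorname{div}(h)=W-p\,\rho^*\mathfrak b.$$
Let $X$ be the minimal resolution of the normalization of $Y$ in the field $\mathbb C(Y)(h^{1/p})$. It is a smooth projective surface, with a morphism $f:X\to Y$ of degree $p$. Put $R=f^{-1}(D)_{\rm red}$.

### Local structure

The map $f$ is étale outside $D$. Over a smooth point of $D$ it has the form $(u,y)\mapsto(u^p,y)$.

At a node $Q$, take coordinates with $D=\{xy=0\}$ and write $w_Q(W)=(a,b)$. Locally we are adjoining $(x^ay^b)^{1/p}$. The lattice dual to $\mathbb Z^2+\mathbb Z(\frac ap,\frac bp)$ is $\Lambda_Q$. So the normalization is locally the toric surface given by the first quadrant and the lattice $\Lambda_Q$.

Its minimal resolution is the **Hirzebruch–Jung resolution** [Fu, §2.6], which has the following description. There are vectors
$$v_0=(p,0),\ v_1,\ \dots,\ v_l,\ v_{l+1}=(0,p)$$
in $\Lambda_Q$, with decreasing first coordinates and increasing second coordinates. Consecutive vectors form a basis of $\Lambda_Q$, and
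$$v_{j-1}+v_{j+1}=b_jv_j,\qquad b_j\ge2\qquad(1\le j\le l).$$
The preimage of $\{xy=0\}$ is a chain $E_0,\dots,E_{l+1}$, with $v_j=(\operatorname{ord}_{E_j}x,\operatorname{ord}_{E_j}y)$. The two end curves map isomorphically to the axes. The others are exceptional smooth rational curves, with $E_j^2=-b_j$.

Thus $R$ is a copy of $D$ with a chain of rational curves inserted at each node.

**Lemma 3.** *At every node, $l\le 2p/m$ and $\sum_{j=1}^l(b_j-2)\le 2p/m$.*

*Proof.* Both coordinates of $v_j$ are monotone in $j$, so
$$(l+1)m\le\sum_{j=0}^l|v_{j+1}-v_j|=2p .$$
The norm is linear on the first quadrant, so
$$m\sum_{j=1}^l(b_j-2)\le\sum_{j=1}^l(b_j-2)|v_j|=\sum_{j=1}^l\bigl(|v_{j-1}|-2|v_j|+|v_{j+1}|\bigr)=2p-|v_1|-|v_l|.\qquad∎$$

### Chern numbers

**Proposition 4.** *We have $c_1^2(X)=p\,\bar c_1^2+O(\sqrt p)$ and $c_2(X)=p\,\bar c_2+O(\sqrt p)$, with constants depending only on $(Y,D)$.*

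*Proof.* In the toric chart given by $v_j,v_{j+1}$, the map $f$ is monomial, and its exponent matrix has determinant $p$. Together with the form of $f$ away from the nodes, this gives
$$\Omega^1_X(\log R)=f^*\Omega^1_Y(\log D).$$
Hence $K_X=f^*(K_Y+D)-R$ and $c_2(X)=p\,\bar c_2+\chi(R)$. Since $\chi(R)=\chi(D)+\sum_Q l$, Lemma 3 gives the estimate for $c_2$.

Since $f_*R=D$, we also have
$$K_X^2=p\,\bar c_1^2-2(K_Y+D)\cdot D+R^2 .$$
It remains to bound $R^2$. With the sum taken over all exceptional curves,
$$f^*D=pR-\sum(p-|v_j|)E_j .$$
Intersect with $R$, using $R\cdot f^*D=D^2$ and $R\cdot E_j=2-b_j$. This gives
$$R^2=\frac{D^2}{p}-\sum\Bigl(1-\frac{|v_j|}{p}\Bigr)(b_j-2).$$
As $0\le|v_j|\le2p$, Lemma 3 yields $|R^2|\le|D^2|+2Np/m=O(\sqrt p)$. ∎

By (2) and (3), the slope of $X$ is $\lambda(A)+O(p^{-1/2})$, and $c_1^2(X)>2c_2(X)>0$ for large $p$.

## 4. General type and the fundamental group

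**General type.** The class $f^*F$ is nef, and
$$K_X\cdot f^*F=p(d-1)-(d+1)>0.$$
So $h^2(rK_X)=h^0((1-r)K_X)=0$ for $r\ge2$. Riemann–Roch gives $h^0(rK_X)\ge\binom r2K_X^2+\chi(\mathcal O_X)$. For large $p$ we have $K_X^2>0$, so $X$ is of general type.

**The fibration.** Put $\pi=\rho\circ f$. The component $\Sigma$ of $R$ that dominates $S_\infty$ is a section of $\pi$. Over $C\setminus T$ the map $\pi$ is a proper submersion, hence a fibre bundle $X^\circ\to C\setminus T$. Its fibres are covers of $\mathbb P^1$ totally ramified at $d+1$ points, so they are connected.

The fibre over a point $c\in T$ is obtained from the tree $F_c$ by inserting and attaching chains of rational curves. It is again a tree of smooth rational curves, so it is connected and simply connected.

**The fundamental group.** We use a standard argument (compare [No] and [U1]). A fibre over a point of $T$ has a neighbourhood that deformation retracts onto it. This simply connected neighbourhood contains a smooth fibre $\Phi$, so $\pi_1(\Phi)\to\pi_1(X)$ is trivial.

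By the homotopy sequence of the bundle, $\pi_1(X^\circ)$ is generated by $\pi_1(\Phi)$ and $\pi_1(\Sigma\cap X^\circ)$. It surjects onto $\pi_1(X)$, because $X\setminus X^\circ$ has real codimension two. So $\pi_1(\Sigma)\to\pi_1(X)$ is surjective. Its composite with $\pi_*:\pi_1(X)\to\pi_1(C)$ is an isomorphism, and therefore $\pi_*$ is an isomorphism.

The induced homomorphism of complex tori $\operatorname{Alb}(X)\to\operatorname{Jac}(C)$ is then an isomorphism on lattices, hence an isomorphism. So the Albanese map of $X$ is $\pi$ followed by the Abel–Jacobi map.

**Remark.** If one quotes the ordinary Miyaoka–Yau theorem, the main theorem as stated in [U2] is now proved. A surface of general type has $c_1^2\le3c_2$, with equality only for ball quotients [Ya, Mi]. Since $X$ contains rational curves, it is not a ball quotient. The next section avoids this theorem and gives the stronger bound.

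## 5. The upper bound

**Lemma 5.** *Let $u_1,\dots,u_k$ be sections of a line bundle $M$ on $C$. Suppose their values are pairwise distinct at each point outside $T$, and are not all equal at any point of $T$. Then $\deg M\le\mu$.*

This is an inequality of Milnor–Wood type, and the proof follows Wood's argument [Wo]. The analogue for sections of surface bundles is due to Morita; see [Ba, §2.1].

*Proof.* **Step 1: a relation between braids.** Remove a small disc from $C\setminus T$, and trivialize $M$ topologically over the rest of $C$. Along a loop avoiding $T$ and the disc, the points $u_1,\dots,u_k\in\mathbb C$ trace a braid.

On the boundary of the disc, our trivialization differs from one over the disc by a function of winding number $\pm\deg M$. So the boundary traces $\Theta^{\pm\deg M}$, where $\Theta$ is the full twist. The standard relation in the fundamental group of a punctured surface gives
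$$\Theta^{\pm\deg M}=[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]\,\gamma_1\cdots\gamma_\delta, \tag{4}$$
where each $\gamma_i$ is conjugate to the braid traced along a small loop around a point $c\in T$. The values $u_j(c)$ are not all equal. So along that loop a fixed straight line separates the points into two nonempty groups. Call such a braid *split*.

**Step 2: the action on the line.** We recall the Nielsen–Thurston action [SW, §2]. The braid group is the mapping class group of a closed disc $\Delta$ with $k\ge 2$ punctures, with the boundary fixed pointwise. Give $\Delta$ a hyperbolic metric with cusps and geodesic boundary. Its universal cover, together with its limit points at infinity, is a closed disc. Fix a geodesic $\Pi$ lying over $\partial\Delta$, and let $I$ be the open boundary arc complementary to $\overline\Pi$. A homeomorphism representing a braid has a unique lift fixing $\Pi$ pointwise. These lifts extend to $I$ and define an action of the braid group on $I$ by increasing homeomorphisms.

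On limit points, $\Theta$ acts as a nontrivial deck transformation with axis $\Pi$. So it has an orbit running from one end of $I$ to the other, and hence has no fixed point in $I$. We may therefore identify $I$ with $\mathbb R$ so that $\Theta(x)=x+1$. Since $\Theta$ is central, every braid commutes with this translation.

A split braid has a representative that fixes pointwise a chord of $\Delta$ separating the punctures. Lift the chord, starting on $\Pi$. The chord cannot be homotoped into $\partial\Delta$ with its ends fixed, so the other end of the lift lies in $I$. The braid fixes that end. Thus every $\gamma_i$ has a fixed point in $\mathbb R$.

**Step 3: displacements.** Let $\alpha$ be a braid. If $x\le y<x+1$, then both $y-x$ and $\alpha(y)-\alpha(x)$ lie in $[0,1)$. So any two values of the periodic function $\alpha(x)-x$ differ by less than $1$.

It follows that each $\gamma_i$ moves every point by less than $1$. A commutator $[\alpha,\beta]$ moves every point by less than $2$, because its displacement is a difference of two displacements of $\alpha$ plus a difference of two displacements of $\beta$.

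Evaluating (4) at a fixed point of $\gamma_\delta$ gives $|\deg M|<2g+\delta-1=\mu+1$. ∎

For $2\le k\le d$, define a divisor on $C$ by
$$G_k=\sum_{c\in T}\ \max_{j<k}\operatorname{ord}_c(s_j-s_k)\cdot c .$$
The centres of $\sigma$ lying on $S_k$ over $c$ form a sequence of infinitely near points. The section $S_j$ passes through exactly the first $\operatorname{ord}_c(s_j-s_k)$ of them. So $\deg G_k$ counts the centres that lie on $S_k$ and on some $S_j$ with $j<k$.

A centre $P$ is counted for exactly $t_P-1$ values of $k$, and $\deg G_2=e$. Hence (3) becomes
$$\bar c_1^2-2\bar c_2=\sum_{k=3}^d(\deg G_k-e).$$
(This is an elementary form of the Arbarello–Cornalba relation between $\kappa_1$ and $\psi$ under forgetting a marked point.)

Now put $u_j=1/(s_j-s_k)$ for $j<k$, and $u_k=0$. These are regular sections of $M=L^{-1}(G_k)$, and their values are pairwise distinct outside $T$. By the definition of $G_k$, at each point of $T$ one of them is nonzero. Lemma 5 gives $\deg G_k-e\le\mu$. With (2), we conclude that
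$$\lambda(A)\le2+\frac{(d-2)\mu}{(d-1)\mu}=3-\frac1{n+1}.$$
By Proposition 4, the slope of $X$ is less than $3$ for large $p$. This completes the proof of the Theorem. ∎

For $A=\mathbb P^1$ and $n=1$, formulas (2) and (3) give $\bar c_2=2$ and $\bar c_1^2=5$, so the bound is attained in that case.

## 6. Complement: other fields and fewer fibres

The same argument proves the variant [U2, Theorem 7.1]. Work over any algebraically closed field. Let $s_1,\dots,s_d$ be distinct sections of a line bundle of positive degree on a smooth projective curve $C$, nowhere all equal. Translate them so that $s_d=0$, and form $(Y,D)$ as in §2.

Delete from $D$ the strict transforms of at most $\delta-2$ fibres of $Z$. We require that, at each multiple point of $\bigcup_{i\le d} S_i$ on a deleted fibre, some two of the sections meet transversally. The result $D'$ is Urzúa's "partially extended arrangement".

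**Proposition 6.** *The log Chern numbers of $(Y,D')$ are positive, and their ratio is a limit of Chern slopes of smooth projective surfaces of general type.*

*Proof.* Sections 2 and 3 and the first paragraph of §4 are algebraic. They hold in any characteristic different from $p$, with étale local coordinates. So we need only check positivity and Lemma 1 for $D'$.

Suppose a deleted fibre meets $\bigcup_{i\le d}S_i$ in $k$ points, of which $r\ge1$ are multiple. Then $k+r\le d$. Its strict transform has square $-r$ and meets the rest of $D$ in $k+1$ points. Deleting it lowers $\bar c_2$ by $k-1<d-1$, and lowers $\bar c_1^2$ by $2(k-1)+r<2(d-1)$. At most $\mu$ fibres are deleted, so both numbers stay positive by (2) and (3).

Define $V$ using only the retained fibres, of which there are at least two. Over these fibres the proof of Lemma 1 is unchanged. A node $Q$ of $D'$ over a deleted fibre lies over a multiple point $P\in Z$ and determines a nonvertical tangent direction at $P$. Choose $S_j$ through $P$ with a different direction. Near $Q$, the divisor $W_j$ coincides with the fibre of $\rho$ through $Q$. So the proof of Lemma 1 applies with $W_j$ in place of $W_0$. ∎
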